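\documentclass{iopart}

\usepackage{iopams}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dem}{{\em Proof: \;}}
\newcommand{\fdem}{\hfill $\square$}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem*{teosn}{Theorem}

\begin{document}

\title[Instability on a hypersurface of minima]{On the Lyapunov instability on a hypersurface of minima: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgos, Maderna and Paternain proved Lyapunov instability in Newtonian dynamics for a class of potentials whose minima form a hypersurface. We obtain their theorem from the conservation of energy and one integration by parts. The argument needs one derivative less than theirs and gives the distance and the time of escape explicitly.
\end{abstract}

\maketitle

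\section{Introduction}

According to the Lagrange--Dirichlet Theorem \cite{Lag}, \cite{Di}, a conservative mechanical system at rest at a strict local minimum of its potential is in stable equilibrium. Lyapunov asked in \cite{Ly} whether there are other stable equilibria. For $C^{\infty}$ potentials there are, as examples of Painlev\'e and Laloy show (see \cite{La}), so any converse needs some further assumption.

The classical assumption is analyticity, and this case is treated in two recent preprints. In \cite{Yu}, Yuan proves instability in Newtonian dynamics at every critical point of an analytic potential that is not a local minimum. In \cite{BJK}, Beretti, Jentzen and Kuckuck prove the full converse, for all potentials with locally Lipschitz gradient that are locally definable in a polynomially bounded o-minimal structure.

Non strict minima have their own history. Laloy and Peiffer proved in \cite{LP} that they are unstable for analytic potentials with two degrees of freedom, and Wiener dealt in \cite{Wi} with normally nondegenerate manifolds of minima. In \cite{BMP}, Burgos, Maderna and Paternain allowed any degeneracy in the direction normal to a hypersurface of minima. Their result is the subject of this note. It concerns the equation $\ddot{x}=-\nabla U(x)$ in $\R^{n}$ with $n\geq 2$,\footnote{This restriction is implicit in \cite{BMP}, whose proof starts from a non zero tangent vector to the hypersurface. For $n=1$ the minima considered there are strict, hence stable.} and we prove it for the following potentials.

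\bigskip
\noindent\textbf{Hypothesis.}
{\it We have $U=g\circ f$, where $f\in C^{2}(\R^{n},\R)$ has no critical point on $M=f^{-1}(0)$ and $g\in C^{2}(\R,\R)$ satisfies $g\geq 0$ and $g(0)=0$.}
\vspace{4pt}

This includes the setting of \cite{BMP}, where in addition $f$ is of class $C^{3}$ and $g$ has no other zero. Since $U$ attains its minimum on $M$, a particle at rest on $M$ is in equilibrium.

\begin{teosn}[Burgos, Maderna, Paternain]
For each $p$ in $M$, the equilibrium $(p,{\bf 0})$ is Lyapunov unstable.
\end{teosn}

As in \cite{BMP}, we launch the particle tangentially to $M$ with speed $\varepsilon$ and bound its speed by the conservation of energy. The original proof goes on to build curvilinear coordinates from the flow of $\nabla f/\Vert\nabla f\Vert^{2}$, estimates the tangential accelerations in them, and applies the Arzel\`a--Ascoli Theorem twice to obtain a non constant limit of time rescaled motions. The extension to Lagrangian systems by Burgos and Paternain in \cite{BP1} follows the same plan. We replace all these steps by one computation in Cartesian coordinates. Eliminating $g'$ between two components of Newton's equation gives a relation $\ddot{x}_1=a(x)\,\ddot{x}_n$, and integrating it by parts shows that $\dot{x}_1\geq\varepsilon/2$ during a time $r/\varepsilon$, with $r>0$ depending neither on $\varepsilon$ nor on $g$.

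The earlier result closest to this computation is the criterion of Burgos and Paternain in \cite[Theorem 3.1]{BP2}, which generalizes \cite{BMP} and \cite{BP1}. It gives instability at a zero of a smooth potential $U\geq 0$ whenever there is a locally Lipschitz vector field $V$ near the point, not vanishing there, with $dU(V)=O(U)$. Our relation says that $V=e_1-a\,e_n$ is such a field, and the integration by parts amounts to differentiating the momentum $\langle V(x),\dot{x}\rangle$. Auxiliary functions of this form are classical in instability theory since Chetaev (see also \cite{Pa}), and the control of the tangential motion under a large normal force goes back to Rubin and Ungar \cite{RU}. We claim neither these ideas nor a new criterion. Our contribution is the direct argument: for this particular field the momentum is $\dot{x}_1$ up to a small error, so the displacement can be read off at once. None of the results just cited is used in the proof.

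To illustrate the estimate, take
$$U(x,y,z)=\exp\left(-(z-x^{2}-y^{2})^{-2}\right),$$
extended by zero to the paraboloid $z=x^{2}+y^{2}$. It vanishes there to infinite order, so it falls outside \cite{Wi} and \cite{BJK}. At the origin, the proof below applies with $a=-2x$ and $r=1/8$. Thus, for every $\varepsilon>0$, the motion leaving the origin with velocity $(\varepsilon,0,0)$ has $x\geq 1/16$ at time $1/(8\varepsilon)$.

\section{Proof of the instability}

Newton's equation is invariant under Euclidean isometries, so we may assume that $p={\bf 0}$ and that $\nabla f({\bf 0})$ is a non zero multiple of the last vector of the canonical basis $e_1,\ldots,e_n$. The quotient
$$a=\frac{\partial_1 f}{\partial_n f}$$
is then of class $C^{1}$ near the origin, and $a({\bf 0})=0$ because $n\geq 2$. As $\nabla a$ is bounded near the origin, we can fix $r>0$ so small that $a$ is defined on the closed ball $B=\overline{B({\bf 0},r)}$ and
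\begin{equation}\label{Radius}
\Vert\nabla a\Vert\leq\frac{1}{4r}\quad\mbox{on } B.
\end{equation}
Given $\varepsilon>0$, put $T=r/\varepsilon$ and let $x$ be the maximal solution of
\begin{equation}\label{Newton}
\ddot{x}=-g'(f(x))\,\nabla f(x),\qquad x(0)={\bf 0},\qquad \dot{x}(0)=\varepsilon e_1.
\end{equation}

\begin{lema}\label{Energy}
The solution exists on $[0,T]$, where it satisfies $\Vert\dot{x}\Vert\leq\varepsilon$ and stays in $B$.
\end{lema}
\dem
Since $U\geq 0$ and $U({\bf 0})=0$, the conservation of energy gives $\Vert\dot{x}\Vert^{2}=\varepsilon^{2}-2U(x)\leq\varepsilon^{2}$, hence $\Vert x(t)\Vert\leq\varepsilon t$ for $t\geq 0$. These bounds exclude blow-up in finite time, and $\varepsilon t\leq r$ for $t\leq T$.
\fdem

\begin{lema}\label{Half}
We have $\dot{x}_1(t)\geq\varepsilon/2$ for every $t$ in $[0,T]$.
\end{lema}
\dem
Put $\alpha(s)=a(x(s))$ for $s$ in $[0,T]$. Then $\alpha(0)=0$, and $|\dot{\alpha}|\leq\varepsilon/(4r)=1/(4T)$ by \eref{Radius} and Lemma \ref{Energy}. By \eref{Newton} the acceleration is a multiple of $\nabla f(x)$, so
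$$\ddot{x}_1=\alpha\,\ddot{x}_n.$$
Integrate by parts on $[0,t]$, taking $s\mapsto\dot{x}_n(s)-\dot{x}_n(t)$ as the primitive of $\ddot{x}_n$. Both boundary terms vanish, and
$$\dot{x}_1(t)-\varepsilon=\int_0^{t}\dot{\alpha}(s)\,\bigl(\dot{x}_n(t)-\dot{x}_n(s)\bigr)\,ds.$$
Since $|\dot{x}_n|\leq\varepsilon$, the integral is at most $T\cdot\frac{1}{4T}\cdot 2\varepsilon=\varepsilon/2$ in absolute value.
\fdem

\bigskip

\noindent\textit{Proof of the Theorem:}
By Lemma \ref{Half},
$$\Vert x(T)\Vert\geq x_1(T)\geq\varepsilon T/2=r/2.$$
The number $r$ does not depend on $\varepsilon$, while the initial condition $({\bf 0},\varepsilon e_1)$ tends to the equilibrium as $\varepsilon\to 0^{+}$. Hence the equilibrium is Lyapunov unstable.
\fdem

\References

\bibitem[BJK]{BJK}
Beretti T, Jentzen A, Kuckuck B 2026 \emph{Resolution of the converse Lagrange--Dirichlet conjecture: Stability classification for locally definable potentials}, arXiv:2612.37970.

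\bibitem[BMP]{BMP}
Burgos J M, Maderna E, Paternain M 2021 \emph{On the Lyapunov instability in Newtonian dynamics}, Nonlinearity {\bf 34} 6719--26, arXiv:1906.11962.

\bibitem[BP1]{BP1}
Burgos J M, Paternain M 2021 \emph{On the Lyapunov instability in Lagrangian dynamics}, arXiv:2108.05074.

\bibitem[BP2]{BP2}
Burgos J M, Paternain M 2022 \emph{On the Lagrange--Dirichlet converse in dimension three}, arXiv:2208.01139.

\bibitem[Di]{Di}
Dirichlet L G 1846 \emph{\"Uber die Stabilit\"at des Gleichgewichts}, J. Reine Angew. Math. {\bf 32} 85--8.

\bibitem[Lag]{Lag}
Lagrange J L 1788 \emph{M\'ecanique analytique}, Veuve Desaint, Paris.

\bibitem[La]{La}
Laloy M 1976 \emph{On equilibrium instability for conservative and partially dissipative systems}, Internat. J. Non-Linear Mech. {\bf 11} 295--301.

\bibitem[LP]{LP}
Laloy M, Peiffer K 1982 \emph{On the instability of equilibrium when the potential function has a non-strict local minimum}, Arch. Rational Mech. Anal. {\bf 78} 213--22.

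\bibitem[Ly]{Ly}
Lyapunov A M 1892 \emph{General problem of the stability of motion}, Kharkov Math. Soc.; French transl., Ann. of Math. Studies {\bf 17}, Princeton Univ. Press, 1947.

\bibitem[Pa]{Pa}
Palamodov V P 1977 \emph{On the stability of equilibrium in a potential field} (in Russian), Funktsional. Anal. i Prilozhen. {\bf 11} no.~4, 42--55.

\bibitem[RU]{RU}
Rubin H, Ungar P 1957 \emph{Motion under a strong constraining force}, Comm. Pure Appl. Math. {\bf 10} 65--87.

\bibitem[Wi]{Wi}
Wiener Z 1992 \emph{Instability of a non-isolated equilibrium}, Arch. Rational Mech. Anal. {\bf 116} 301--5.

\bibitem[Yu]{Yu}
Yuan X 2026 \emph{Zero-energy asymptotic motions and Arnold's instability problem}, arXiv:2611.19880.

\endrefs

\end{document}
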